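# Capacity of Compound MIMO Gaussian Channels under Arbitrary Convex Power Constraints: A Minimax Theorem and Its Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a multiple-input multiple-output (MIMO) Gaussian channel whose matrix is known only to lie in a ball $\{H_0+A\Delta B:\|\Delta\|\le1\}$, where $\|\cdot\|$ is the spectral norm. The mutual information is not convex in the channel, and the known exact solutions rely on diagonalizing $H_0$, which is in general suboptimal under per-antenna constraints, correlated errors or colored noise. We prove that the compound capacity equals the smallest capacity in the ball for all $H_0,A,B$, every noise covariance and every compact convex power constraint. We also prove a converse: with at least two antennas at each end, weighted spectral norms are the only matrix norms with this property. Finally, we give an exact capacity formula, show that scalar codes with fixed rates and successive cancellation attain it, and compute an optimal covariance in polynomial time. The main tool is a new inequality between the determinant and the trace on a matrix ball.

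## I. Introduction

The rate of a MIMO link depends on what the transmitter knows about the channel. With exact knowledge and a sum power constraint, water-filling over the singular modes is optimal [1]. A real transmitter has only an estimate, and its design must allow for the error.

The error can be modeled statistically, which leads to ergodic and outage capacities [1]. It can also be modeled deterministically, by requiring one code to work for every channel in a given set. The capacity of this *compound channel* is a max-min mutual information [2], [3]. Two basic questions are whether it equals the capacity of the weakest channel in the set, and whether it can be computed efficiently. Standard minimax theory answers neither, because the mutual information is not convex in the channel matrix.

Isotropic uncertainty sets were treated in [4], and rank-one nominal channels in [5]. Loyka and Charalambous [6] solved a multiplicative spectral norm model. For additive errors of bounded spectral norm, they conjectured that the max-min and min-max values agree. Sun, Koksal and Shroff [7] proved this for white noise and unitarily invariant power constraints, and asked whether their results extend to other norms. The solution was later carried over to other performance measures [8] and to wiretap channels [9].

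In [6]–[9] the optimal transmitter uses the singular vectors of the nominal channel, so the problem splits into scalar ones. This structure is lost when each antenna has its own amplifier, when interference must be limited, or when the errors or the noise are correlated. Very general uncertainty sets can be handled for the received SNR, which is convex in the channel [10]. For the rate, the available tools include structured precoder designs [11] and conservative bounds based on the weighted mean-square error [12]. To our knowledge, no general minimax theorem or polynomial-time algorithm was known for the mutual information without the diagonal structure.

In this paper, we answer both questions for every weighted spectral norm ball and every compact convex power constraint. We first show that the duality gap is zero (Theorem 1). We then show that no other norm, unitarily invariant or not, has this property (Theorem 2). Next, we give a capacity formula and show that successive cancellation takes the place of diagonalization (Theorem 3). Last, we reduce the nonconvex problem to a short sequence of convex ones (Theorem 4). The positive results rest on a determinant-trace inequality (Lemma 1).

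## II. System Model

### A. Notation

Matrices are complex, and logarithms are natural. We write $T^*$ for the conjugate transpose, $\operatorname{He}T=(T+T^*)/2$ for the Hermitian part, and $\sigma_i(T)$ for the singular values. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For vectors, $\|\cdot\|$ is the Euclidean norm. The symbols $\succeq$ and $\succ$ denote the semidefinite order. The matrix $[X;Y]$ is $X$ stacked on top of $Y$.

### B. Channel Model

The channel has $t$ inputs and $r$ outputs:
$$y=Hx+n,\qquad n\sim\mathcal{CN}(0,\Sigma),\quad \Sigma\succ0. \tag{1}$$
The matrix $H$ is fixed and belongs to a known compact set $\mathcal H$. We call $\mathcal H$ a *matrix ball* if
$$\mathcal H=\{H_0+A\Delta B:\ \Delta\in\mathbb C^{r\times t},\ \|\Delta\|\le1\}, \tag{2}$$
where $A$ and $B$ are square and may be singular.

The model of [7] has $A=\varepsilon I$ and $B=I$. Other weights arise from training. Suppose a pilot matrix $X$ of full row rank produces $Y=HX+N$ with $NN^*\preceq\Psi$. Let $H_0$ be the least-squares estimate and $N_0$ its residual. The channels consistent with the data form exactly the ball (2) with $A=(\Psi-N_0N_0^*)^{1/2}$ and $B=(XX^*)^{-1/2}$.

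### C. Power Constraint

The input covariance $Q$ lies in a nonempty compact convex set $\mathcal Q$ of positive semidefinite matrices. No symmetry is assumed. For example, bounded sets of the form
$$\{Q\succeq0:\ \operatorname{tr}(W_jQ)\le p_j,\ j=1,\dots,m\},\qquad W_j\succeq0, \tag{3}$$
cover all combinations of sum power, per-antenna and interference constraints.

## III. Optimal Transmit Covariance Design

### A. Main Result

Let $\mathcal I(Q,H)=\log\det(I+\Sigma^{-1}HQH^*)$. The compound capacity [2], [3], [7] and the smallest capacity in $\mathcal H$ are
$$C_{\max\min}=\max_{Q\in\mathcal Q}\min_{H\in\mathcal H}\mathcal I(Q,H),\qquad C_{\min\max}=\min_{H\in\mathcal H}\max_{Q\in\mathcal Q}\mathcal I(Q,H). \tag{4}$$
The derivative of $\mathcal I(Q,\cdot)$ at $H$ in a direction $D$ is $2\operatorname{Re}\operatorname{tr}(FD)$, where
$$F=F(Q,H)=QH^*(\Sigma+HQH^*)^{-1} \tag{5}$$
is the minimum mean-square error filter.

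**Theorem 1.** *Let $\mathcal H$ be a matrix ball.*

1) *Let $Q\succeq0$, $H_1\in\mathcal H$ and $g=\max_{H\in\mathcal H}\operatorname{Re}\operatorname{tr}[F(Q,H_1)(H_1-H)]$. If $g<1$, then*
$$\min_{H\in\mathcal H}\mathcal I(Q,H)\ge \mathcal I(Q,H_1)+2\log(1-g). \tag{6}$$
*In particular, every stationary point ($g=0$) of $\mathcal I(Q,\cdot)$ on $\mathcal H$ is a global minimizer.*

2) *For every $\mathcal Q$ there are $Q_\star\in\mathcal Q$ and $H_\star\in\mathcal H$ such that*
$$\mathcal I(Q,H_\star)\le\mathcal I(Q_\star,H_\star)\le\mathcal I(Q_\star,H)\qquad\text{for all }Q\in\mathcal Q,\ H\in\mathcal H. \tag{7}$$
*Hence $C_{\max\min}=C_{\min\max}$.*

*Proof.* See Appendix A. The proof uses the following lemma. ∎

**Lemma 1 (Determinant-Trace Inequality).** *Let $\mathcal H$ be the ball (2), let $H_1\in\mathcal H$ and $F\in\mathbb C^{t\times r}$, and put $g=\max_{H\in\mathcal H}\operatorname{Re}\operatorname{tr}[F(H_1-H)]$.*

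1) *For every $H\in\mathcal H$,*
$$|\det(I+F(H-H_1))|\ge1-g. \tag{8}$$

2) *At the center of the ball,*
$$\min_{H\in\mathcal H}|\det(I+F(H-H_0))|=\prod_i\max\{1-\sigma_i(BFA),0\}. \tag{9}$$

3) *If $g=0$ and $B$ is invertible, there is $M\succeq0$ such that every $H\in\mathcal H$ satisfies $F(H-H_1)=MY$ for some $Y$ with $\operatorname{He}Y\succeq0$.*

*Proof.* See Appendix E. ∎

The modulus of the determinant does not lie above its tangent planes. Inequality (8) says that its *minimum over a matrix ball* still lies above the minimum of the tangent plane, and this is enough to replace convexity.

For the model of [7], the capacity of a known channel is an increasing function of its singular values. Weyl's inequality then shows that a weakest channel has singular values $\max\{\sigma_i(H_0)-\varepsilon,0\}$, so Theorem 1 recovers the capacity found there.

### B. The Norms with Zero Duality Gap

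If $\min\{r,t\}=1$, then $\det(I+FD)=1+\operatorname{tr}(FD)$. In that case (8), and with it Theorem 1, holds for every compact convex $\mathcal H$. In all other dimensions, Theorem 1 covers every norm that it could.

**Theorem 2.** *Let $r,t\ge2$, and let $\mathcal D$ be the unit ball of a norm on the complex vector space $\mathbb C^{r\times t}$. The following are equivalent.*

1) *For every $H_0$, $\Sigma$ and $\mathcal Q$, the set $\mathcal H=H_0+\mathcal D$ satisfies $C_{\max\min}=C_{\min\max}$.*

2) *The norm is $\Delta\mapsto\|A^{-1}\Delta B^{-1}\|$ for some invertible $A$ and $B$.*

*In 1), it suffices to consider sets (3) with $m=2$.*

*Proof.* See Appendix B. A fixed-point argument, adapted from Vlasov's proof that Chebyshev sets are suns [13], shows that a zero gap forces the case $g=0$ of (8). We then classify the norms that satisfy this inequality. ∎

### C. Capacity Formula and Optimal Transceiver

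Write $Q=VV^*$ with a $t\times t$ precoder $V$, and let $V_i$ consist of its first $i$ columns. Send an independent Gaussian stream along each column, and decode in the order $t,t-1,\dots,1$ with successive cancellation [14]. On the channel $H$, stream $i$ supports the rate
$$\mathcal I_i(V,H)=\mathcal I(V_iV_i^*,H)-\mathcal I(V_{i-1}V_{i-1}^*,H).$$

**Theorem 3.** *Let $\mathcal H$ be the ball (2).*

1) *For every $V$,*
$$\min_{H\in\mathcal H}\mathcal I(VV^*,H)=\max_{\substack{F\in\mathbb C^{t\times r}\\ \|BVFA\|<1}}\ \log\frac{\prod_i(1-\sigma_i(BVFA))^2}{\det[(I-FH_0V)(I-FH_0V)^*+F\Sigma F^*]}. \tag{10}$$
*The capacity is the maximum of (10) over $VV^*\in\mathcal Q$.*

2) *Every $Q\succeq0$ has a factorization $Q=VV^*$ such that*
$$\sum_{i=1}^t\min_{H\in\mathcal H}\mathcal I_i(V,H)=\min_{H\in\mathcal H}\mathcal I(Q,H). \tag{11}$$

*Proof.* See Appendix C. ∎

The matrix in the denominator of (10) is the error covariance of the linear receiver $F$ on the nominal channel. For $A=0$, (10) is the familiar relation between rate and mean-square error. The numerator is the exact correction for uncertainty.

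Part 2) says that, for a suitable precoder, one channel is the worst for all streams at once. Taking $Q=Q_\star$ shows that $t$ scalar codes, with rates fixed in advance, achieve the compound capacity when the receiver knows $H$ and cancels successively.

### D. Computation in Polynomial Time

Whiten the noise, so that $\Sigma=I$. Let $\Lambda\ge2$ be an upper bound on $r$, $t$, $\|H_0\|$, $\|A\|$, $\|B\|$ and $\max_{Q\in\mathcal Q}\|Q\|$. We count real arithmetic operations and Hermitian eigendecompositions as elementary operations.

**Theorem 4.** *Let $\mathcal H$ be the ball (2), and let $0<\delta\le1/2$.*

1) *For $Q\in\mathcal Q$, a channel that minimizes $\mathcal I(Q,\cdot)$ over $\mathcal H$ to within $\delta$ can be found from $O(\sqrt t\log(t/\delta))$ explicit convex programs. Each needs $O(\log(\Lambda/\delta))$ projected gradient steps.*

2) *Suppose that $\mathcal Q$ has a separation oracle and contains a ball of Hermitian matrices of radius $1/\Lambda$. Then the capacity and an optimal covariance can be computed, to accuracy $\delta$ in rate, with a number of operations and oracle calls polynomial in $r$, $t$ and $\log(\Lambda/\delta)$.*

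*Proof.* See Appendix D. We use barrier path-following [15]. The new ingredient is a linear fractional change of variables that makes each step convex. ∎

## IV. Discussion

Theorem 2 allows colored noise and two power constraints. For unitarily invariant norms, a gap already appears in the setting of [7]. Let $r=t\ge2$, and scale the norm so that it agrees with the spectral norm on rank-one matrices. Unless it is the spectral norm, the identity matrix has norm $\nu>1$. Take $H_0=\Sigma=I$, radius one, and $\operatorname{tr}Q\le tp$.

By concavity and symmetry, $Q=pI$ is max-min optimal. A zero gap would give a saddle point $(pI,H_\star)$. Water-filling then forces the singular values of $H_\star$ to have a common value $s$, and Mirsky's inequality [16] gives $s\ge1-1/\nu$. Since $\operatorname{diag}(0,1,\dots,1)\in\mathcal H$, we would have
$$t\log(1+p(1-1/\nu)^2)\le(t-1)\log(1+p),$$
which fails for large $p$.

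Two questions remain open. Theorem 2 concerns norm balls, and we do not know whether a convex body without circular symmetry can always have zero gap when $r,t\ge2$. Also, a positive gap does not by itself make the capacity hard to compute, and we have not classified the norms for which computation is efficient.

## V. Conclusion

For uncertainty described by a weighted spectral norm, the compound MIMO capacity equals the capacity of the weakest channel under every compact convex power constraint. It is attained by scalar codes and can be computed in polynomial time. With at least two antennas at each end, the universal absence of a duality gap characterizes these norms.

## Appendix A: Proof of Theorem 1

1) For $Q\succ0$, put $R(H)=Q^{-1}+H^*\Sigma^{-1}H$. Then
$$\mathcal I(Q,H)=\log\det Q+\log\det R(H),\qquad F=F(Q,H)=R(H)^{-1}H^*\Sigma^{-1}.$$
The matrix inversion lemma gives $\Sigma^{-1}-F^*R(H)F=(\Sigma+HQH^*)^{-1}$. Expanding $R(H+D)$ therefore yields
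$$R(H+D)=(I+FD)^*R(H)(I+FD)+D^*(\Sigma+HQH^*)^{-1}D. \tag{12}$$
The last term is positive semidefinite, so
$$e^{\mathcal I(Q,H+D)}\ge e^{\mathcal I(Q,H)}\,|\det(I+F(Q,H)D)|^2. \tag{13}$$
By continuity, (13) holds for all $Q\succeq0$. Applying it at $H_1$ and using (8) proves (6).

2) Let $H_\star$ minimize $C(H)=\max_{Q\in\mathcal Q}\mathcal I(Q,H)$ over $\mathcal H$. Let $\mathcal Q_\star$ be the compact convex set of maximizers of $\mathcal I(\cdot,H_\star)$. Since $\log\det$ is strictly concave, $H_\star QH_\star^*$ is constant on $\mathcal Q_\star$. By (5), $F(Q,H_\star)$ is therefore affine on $\mathcal Q_\star$.

By Danskin's theorem [17], the one-sided derivative of $C$ at $H_\star$ in the direction $H-H_\star$ is
$$\max_{Q\in\mathcal Q_\star}2\operatorname{Re}\operatorname{tr}[F(Q,H_\star)(H-H_\star)].$$
This is nonnegative for every $H\in\mathcal H$. The function being maximized is affine in each of $Q$ and $H$. Von Neumann's minimax theorem thus gives a single $Q_\star\in\mathcal Q_\star$ at which it is nonnegative for all $H\in\mathcal H$.

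So $H_\star$ is stationary for $\mathcal I(Q_\star,\cdot)$, and part 1) gives the right inequality in (7). The left one holds because $Q_\star\in\mathcal Q_\star$. ∎

## Appendix B: Proof of Theorem 2

Theorem 1 shows that 2) implies 1). For the converse, call $F$ a *normal* to $\mathcal D$ at $\Delta_1\in\mathcal D$ if $\operatorname{Re}\operatorname{tr}[F(\Delta-\Delta_1)]\ge0$ for all $\Delta\in\mathcal D$. Positive multiples of normals are normals. Consider the property
$$|\det(I+F(\Delta-\Delta_1))|\ge1\quad\text{for all }\Delta,\Delta_1\in\mathcal D\text{ and all normals }F\text{ at }\Delta_1. \tag{14}$$

**Lemma 2.** *Statement 1) of Theorem 2 implies (14).*

*Proof.* **Step 1: the worst channels form a contractible set.** Fix $Q_0\succ0$, $H_0$ and $\Sigma$. Let $\mathcal M$ be the set of minimizers of $\mathcal I(Q_0,\cdot)$ over $\mathcal H=H_0+\mathcal D$. If $0\in\mathcal H$, then $\mathcal M=\{0\}$. Otherwise the gradient in $Q$,
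$$N(H)=H^*(\Sigma+HQ_0H^*)^{-1}H\succeq0,$$
is nonzero on $\mathcal H$. With $R$ as in Appendix A, we have $R(H)^{-1}=Q_0-Q_0N(H)Q_0$. We claim that $H\mapsto N(H)/\operatorname{tr}N(H)$ is injective on $\mathcal M$ and has a convex image.

Let $H_1,H_2\in\mathcal M$, and suppose $N(H_2)=\lambda N(H_1)$. Since $\det R(H_1)=\det R(H_2)$, we must have $\lambda=1$, so $R(H_1)=R(H_2)$. At the midpoint of $H_1$ and $H_2$, the matrix $R$ equals
$$R(H_1)-\tfrac14(H_1-H_2)^*\Sigma^{-1}(H_1-H_2).$$
Minimality of $H_1$ forces $H_1=H_2$.

Now let $H_1,H_2\in\mathcal M$ be arbitrary, and put $W=\theta N(H_1)+(1-\theta)N(H_2)$ with $0\le\theta\le1$. Take
$$\mathcal Q=\{Q\succeq0:\ \operatorname{tr}(WQ)\le\operatorname{tr}(WQ_0),\ \operatorname{tr}Q\le\operatorname{tr}Q_0+1\}.$$
By concavity, $Q_0$ maximizes $\theta\mathcal I(\cdot,H_1)+(1-\theta)\mathcal I(\cdot,H_2)$ on $\mathcal Q$. Hence $Q_0$ is max-min optimal. Since the gap is zero, there is a saddle point $(Q_0,H_\star)$, and $H_\star\in\mathcal M$. Near $Q_0$ the set $\mathcal Q$ is a half-space, so $N(H_\star)$ is a positive multiple of $W$. This proves the claim. Thus $\mathcal M$ is homeomorphic to a compact convex set.

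**Step 2: a family of test problems.** For $G\succ0$ of order $t+r$, completing the square gives
$$R_G(\Delta):=[I;\Delta]^*G[I;\Delta]=Q_0^{-1}+(H_0+\Delta)^*\Sigma^{-1}(H_0+\Delta), \tag{15}$$
where $\Sigma=G_{22}^{-1}$, $H_0=G_{22}^{-1}G_{21}$ and $Q_0^{-1}=G_{11}-G_{12}G_{22}^{-1}G_{21}$. By Step 1, the set $\mathcal M(G)$ of minimizers of $\det R_G$ on $\mathcal D$ is compact and contractible.

Let $F$ be a normal at $\Delta_1$. For $Z\in\mathcal D$ and $s>0$, define
$$\Omega_Z=[-Z,\ I]^*[-Z,\ I],\qquad G_s=[I-F\Delta_1,\ F]^*[I-F\Delta_1,\ F]+s\Omega_{\Delta_1}.$$
The two terms of $G_s$ have no common null vector, so $G_s\succ0$. With $D=\Delta-\Delta_1$,
$$R_{G_s}(\Delta)=(I+FD)^*(I+FD)+sD^*D,\qquad R_{G_s}(\Delta_1)=I.$$

We check that $\Delta_1\in\mathcal M(G_s)$ for large $s$. Put $a=2\|F\|+1$ and $T=FD+D^*F^*+a^2D^*D$. For $s\ge a^2$ we have $R_{G_s}(\Delta)\succeq I+T$. If $\|D\|_F\le1/(2a^2)$, then $\|T\|_F\le a\|D\|_F\le1/2$. Since $F$ is a normal,
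$$\log\det(I+T)\ge\operatorname{tr}T-\|T\|_F^2\ge0.$$
If $\|D\|_F>1/(2a^2)$, use $R_{G_s}(\Delta)\succeq\frac12(I+sD^*D)$, which also holds for $s\ge a^2$. The determinant is then at least $2^{-t}(1+s/(4a^4))$, which exceeds one for large $s$.

**Step 3: decreasing $s$.** We use the Eilenberg–Montgomery theorem [18]: a set-valued map from a compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and contractible.

Suppose $\Delta_1\in\mathcal M(G_s)$. Choose $0<\eta<s$ such that $G_s-\eta\Omega_Z\succ0$ for all $Z\in\mathcal D$. The map $Z\mapsto\mathcal M(G_s-\eta\Omega_Z)$ has a fixed point $Z$. With $G'=G_s-\eta\Omega_Z$,
$$\det R_{G_s}(Z)=\det R_{G'}(Z)\le\det R_{G'}(\Delta_1)\le\det R_{G_s}(\Delta_1)\le\det R_{G_s}(Z).$$
Since $R_{G'}(\Delta_1)=I-\eta(\Delta_1-Z)^*(\Delta_1-Z)$, the middle inequality is strict unless $Z=\Delta_1$. Hence $Z=\Delta_1$, and $\Delta_1\in\mathcal M(G_{s-\eta})$.

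The set $\{s>0:\Delta_1\in\mathcal M(G_s)\}$ is thus nonempty, closed in $(0,\infty)$, and without a least element. Its infimum is therefore zero. Letting $s\to0$ along this set proves (14). ∎

**Lemma 3.** *If a norm ball $\mathcal D\subset\mathbb C^{2\times2}$ satisfies (14), then it is a matrix ball with center zero and invertible weights.*

*Proof.* Let $\mathcal S$ be the set of points of $\mathcal D$ that have an invertible normal. It is invariant under multiplication by unimodular scalars. Since invertible matrices are dense, $\mathcal D$ is the closed convex hull of $\mathcal S$.

**Step 1: $|\det|$ is constant on $\mathcal S$.** Let $U\in\mathcal S$ have the invertible normal $F$, and let $\Delta$ be an interior point of $\mathcal D$. For small $\epsilon>0$, apply (14) at $U$ to the point $\Delta-\epsilon F^{-1}$ and the normal $F/\epsilon$. This gives $|\det(F(\Delta-U)/\epsilon)|\ge1$, so $\Delta-U$ is invertible.

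In particular, $U-zV$ is invertible for all $V\in\mathcal S$ and $|z|<1$. So $U$ is invertible, and the eigenvalues of $U^{-1}V$ have modulus at most one. Exchanging $U$ and $V$ shows that they have modulus exactly one. After scaling $\mathcal D$, we may assume that $|\det|=1$ on $\mathcal S$.

Let $\mathcal S_1$ be the closure of $\{U\in\mathcal S:\det U=1\}$. Then $\mathcal S_1=-\mathcal S_1$, and $\mathcal D$ is the convex hull of the unimodular multiples of $\mathcal S_1$.

**Step 2: a real structure.** Let $\beta(U,V)=\frac12\operatorname{tr}(\operatorname{adj}(U)V)$. This is a nondegenerate symmetric complex bilinear form with $\beta(U,U)=\det U$. For $U,V\in\mathcal S_1$, the eigenvalues of $U^{-1}V$ are unimodular with product one, so $\beta(U,V)$ is real. Hence $\beta$ is real on the real span $\mathcal R$ of $\mathcal S_1$.

Since $\mathcal D$ has interior points, $\mathcal R+i\mathcal R=\mathbb C^{2\times2}$. So only zero is $\beta$-orthogonal to $\mathcal R$. If $W\in\mathcal R\cap i\mathcal R$, then $\beta(W,\cdot)$ is both real and imaginary on $\mathcal R$, so $W=0$. Thus $\mathcal R$ has real dimension four, and $\beta$ is nondegenerate on it. The set $\mathcal K=\operatorname{conv}\mathcal S_1$ contains a neighborhood of zero in $\mathcal R$.

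**Step 3: $\mathcal K$ is a Euclidean ball.** We first show that *if $N\in\mathcal R$ is invertible and $P$ minimizes $\beta(N,\cdot)$ on $\mathcal K$, then $\det P=1$.* The minimum equals $-\max_{U\in\mathcal S_1}|\beta(N,U)|$, which is also the minimum of $\operatorname{Re}\beta(N,\cdot)$ on $\mathcal D$. Hence the whole minimizing face of $\mathcal K$ lies in $\mathcal S$. The determinant is therefore $\pm1$ on this face. The face is connected and meets $\mathcal S_1$, so the sign is positive.

Suppose that the determinant takes a negative value on $\mathcal R$. A minimizer $P$ of the determinant on $\mathcal K$ then has $\det P<0$. By first-order optimality it minimizes $\beta(P,\cdot)$ on $\mathcal K$, a contradiction. So $\beta$ is positive semidefinite on $\mathcal R$ and, being nondegenerate, is an inner product.

A boundary point $P$ of $\mathcal K$ nearest to zero minimizes $\beta(-P,\cdot)$ on $\mathcal K$, so $\beta(P,P)=1$. Thus $\mathcal K$ contains the unit ball of $\beta$. Since $\mathcal S_1$ lies on the unit sphere, $\mathcal K$ equals that ball.

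**Step 4: identification.** Choose an orthonormal basis $E_0,\dots,E_3$ of $\mathcal R$. Multiplying on the left by $E_0^{-1}$, we may assume $E_0=I$. Then $E_1,E_2,E_3$ are traceless, have determinant one, and anticommute. A similarity brings $E_1$ to $\operatorname{diag}(i,-i)$, and a further diagonal similarity brings $E_2$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Orthonormality then forces $E_3=\pm E_1E_2$.

The unit sphere of $\mathcal R$ is now $SU(2)$. So $\mathcal D$ has become the convex hull of $U(2)$, which is the spectral norm ball. Undoing the transformations proves the lemma. ∎

We can now finish the proof of Theorem 2. By Lemma 2, $\mathcal D$ satisfies (14). Define
$$w(u,v)=\max_{\Delta\in\mathcal D}|u^*\Delta v|.$$

Let $L\in\mathbb C^{2\times r}$ and $K\in\mathbb C^{t\times2}$ have rank two. If $F$ is normal to $L\mathcal DK$ at $L\Delta_1K$, then $KFL$ is normal to $\mathcal D$ at $\Delta_1$. Also $\det(I+FLDK)=\det(I+KFLD)$. Hence the norm ball $L\mathcal DK$ satisfies (14).

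By Lemma 3, whenever $u$ and $v$ are restricted to two-dimensional subspaces, $w$ is a product of an inner product norm of $u$ and one of $v$. Fix nonzero $u_0,v_0$. It follows that
$$w(u,v)\,w(u_0,v_0)=w(u,v_0)\,w(u_0,v)\qquad\text{for all }u,v,$$
and that the norms $w(\cdot,v_0)$ and $w(u_0,\cdot)$ obey the parallelogram law. Hence $w(u,v)=\|A^*u\|\,\|Bv\|$ for some invertible $A$ and $B$.

It remains to show that $w$ determines $\mathcal D$. A convex body is the intersection of its supporting half-spaces at those boundary points where the supporting hyperplane is unique [19, Theorem 18.8]. Let $F\ne0$ be a normal at such a point $\Delta_1$. The cone generated by $\mathcal D-\Delta_1$ contains every $D$ with $\operatorname{Re}\operatorname{tr}(FD)>0$. By (14), $\det(I+FD)\ne0$ for all such $D$.

If the range of $F$ contained orthonormal vectors $p,q$, we could choose $D$ with $FD=2pp^*-qq^*$, a contradiction. So $F$ has rank one. Therefore
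$$\mathcal D=\{\Delta:\ |u^*\Delta v|\le w(u,v)\text{ for all }u,v\}=\{\Delta:\ \|A^{-1}\Delta B^{-1}\|\le1\}.\qquad∎$$

## Appendix C: Proof of Theorem 3

1) The set $\mathcal HV$ is a matrix ball with center $H_0V$ and weights $A$ and $BV$. So we may assume $V=I$. Put
$$E(F,H)=(I-FH)(I-FH)^*+F\Sigma F^*\succ0.$$
We have
$$I+F(H-H_0)=[I-FH_0,\ F\Sigma^{1/2}]\,[I;\Sigma^{-1/2}H].$$
The Cauchy–Binet formula and the Cauchy–Schwarz inequality give
$$|\det(I+F(H-H_0))|^2\le\det E(F,H_0)\,e^{\mathcal I(I,H)}.$$
Together with (9), this proves "$\ge$" in (10).

For equality, let $H_\star$ minimize $\mathcal I(I,\cdot)$ on $\mathcal H$, and let $F_\star=F(I,H_\star)$. Direct substitution gives $E(F_\star,H_\star)=R(H_\star)^{-1}$. Put $T(H)=I+F_\star(H-H_\star)$. By stationarity and (8), $\min_{\mathcal H}|\det T(H)|=1$. In particular, $T_0=T(H_0)$ is invertible. For $F=T_0^{-1}F_\star$,
$$I+F(H-H_0)=T_0^{-1}T(H),\qquad E(F,H_0)=T_0^{-1}R(H_\star)^{-1}(T_0^{-1})^*.$$
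By (9), $\|BFA\|<1$ and $\prod_i(1-\sigma_i(BFA))=|\det T_0|^{-1}$. The objective in (10) therefore equals $\log\det R(H_\star)=\mathcal I(I,H_\star)$.

2) First assume that $Q$ and $B$ are invertible. For $P\succ0$, let $\pi_i(P)$ be the ratio of its leading principal minors of orders $i$ and $i-1$. Equivalently,
$$\pi_i(P)=\min\{x^*Px:\ x_i=1,\ x_j=0\text{ for }j>i\}. \tag{16}$$
If $VV^*=Q$, then $\mathcal I_i(V,H)=\log\pi_i(V^*R(H)V)$.

Let $H_\star$ minimize $\mathcal I(Q,\cdot)$. Let $M$ be given by part 3) of Lemma 1 for $H_1=H_\star$ and $F=F(Q,H_\star)$. Choose a unitary $U$ such that
$$U^*R(H_\star)^{1/2}MR(H_\star)^{1/2}U=S=\operatorname{diag}(\tau_1,\dots,\tau_t),\qquad \tau_1\ge\dots\ge\tau_t\ge0,$$
and put $T=R(H_\star)^{-1/2}U$. Then $T^*R(H_\star)T=I$. For $H\in\mathcal H$, write $F(H-H_\star)=MY$ and $Y'=T^*YT$. By (12),
$$T^*R(H)T\succeq(I+SY')^*(I+SY'),\qquad \operatorname{He}Y'\succeq0.$$

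Let $x$ be as in (16), and put $z=(I+SY')x$. We claim that $\|z\|\ge1$. If $\tau_i=0$, then $z_i=1$. Otherwise put $\theta_j=\tau_i/\tau_j\in(0,1]$ for $j\le i$. Then
$$\sum_{j\le i}\theta_j\operatorname{Re}[\bar x_j(z_j-x_j)]=\tau_i\operatorname{Re}(x^*Y'x)\ge0.$$
Subtracting twice this quantity from $\sum_{j\le i}|z_j|^2$ gives
$$\|z\|^2\ge\sum_{j\le i}\left(|z_j-\theta_jx_j|^2+\theta_j(2-\theta_j)|x_j|^2\right)\ge1,$$
since $\theta_i=x_i=1$. Hence $H_\star$ minimizes $\pi_i(T^*R(H)T)$ for every $i$.

Factor $Q^{-1/2}T=U_1K$ with $U_1$ unitary and $K$ upper triangular. Put $V=Q^{1/2}U_1=TK^{-1}$. Then $VV^*=Q$ and
$$\pi_i(V^*R(H)V)=|K_{ii}|^{-2}\pi_i(T^*R(H)T).$$
So $H_\star$ minimizes every $\mathcal I_i(V,\cdot)$, and summing over $i$ gives (11).

In general, approximate $Q$ by positive definite matrices and $B$ by invertible ones. The resulting precoders are bounded, so a subsequence converges. Both sides of (11) are continuous in $(V,B)$, and the identity passes to the limit. ∎

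## Appendix D: Proof of Theorem 4

All implied constants are absolute, and it suffices to reach accuracy $O(\delta)$.

1) **Reduction.** Replacing $A$ by $(AA^*)^{1/2}$ and $B$ by $(B^*B)^{1/2}$ leaves $\mathcal H$ unchanged. Next add $\epsilon I$ to $A$, $B$ and $Q$, where $\epsilon$ is a sufficiently high fixed power of $\delta/\Lambda$. This changes $\mathcal I(Q,H_0+A\Delta B)$ by at most $\delta$ for all $\|\Delta\|\le1$, because its derivatives are bounded by $\Lambda^{O(1)}$.

Up to an additive constant, the objective is now $c(\Delta)=\log\det R_G(\Delta)$, where $R_G$ is defined in (15) and
$$G=T^*T,\qquad T=\begin{pmatrix}Q^{-1/2}B^{-1}&0\\H_0B^{-1}&A\end{pmatrix}.$$
The condition number $\kappa$ of $G$ is at most $(\Lambda/\delta)^{O(1)}$. By (15), Theorem 1 and identity (12) apply to $c$. At a point $\Delta_0$, put $R_0=R_G(\Delta_0)$ and $F=R_0^{-1}[I;\Delta_0]^*G[0;I]$. Then (12) reads
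$$R_G(\Delta_0+D)=(I+FD)^*R_0(I+FD)+D^*\Omega D,\qquad 0\prec\Omega\preceq\|G\|I, \tag{17}$$
where $\Omega=G_{22}-F^*R_0F$.

**Centers.** Let $b(\Delta)=-\log\det(I-\Delta^*\Delta)$. Call $\Delta_0$ an *$\eta$-center* if $\|\Delta_0\|<1$ and $c+\eta b$ is stationary at $\Delta_0$, that is,
$$F=-\eta(I-\Delta_0^*\Delta_0)^{-1}\Delta_0^*. \tag{18}$$
At such a point, the quantity $g$ of Theorem 1 is
$$g=\eta\sum_i\frac{\sigma_i(\Delta_0)}{1+\sigma_i(\Delta_0)}\le\frac{\eta t}2.$$
By (6), it suffices to find a center with $\eta\le\delta/t$.

A $1$-center comes from an eigenproblem. Let $J=\operatorname{diag}(I_t,-I_r)$. The pencil $Jx=\mu Gx$ has $t$ positive eigenvalues, and $J$ is positive definite on the span of their eigenvectors. This span is therefore the range of some $X=[I;\Delta_0]$ with $\|\Delta_0\|<1$. Since $GX$ and $JX$ have the same range,
$$(X^*GX)^{-1}X^*G=(X^*JX)^{-1}X^*J.$$
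The second block of this identity is (18) with $\eta=1$.

**A change of variables.** Let $\Delta_0$ be an $\eta$-center with $0<\eta\le1$. Put
$$\alpha=1-\eta,\quad K=(I-\Delta_0^*\Delta_0)^{1/2},\quad L=(I-\Delta_0\Delta_0^*)^{1/2},\quad M=I-\alpha^2\Delta_0\Delta_0^*.$$
Note that $M\succeq\eta(2-\eta)I\succeq\eta I$. For $\Theta\in\mathbb C^{r\times t}$, define
$$Y=\Delta_0^*\Theta,\qquad E=\Omega^{1/2}L\Theta KR_0^{-1/2},\qquad P=I-\alpha(Y+Y^*)-\Theta^*M\Theta,$$
and substitute
$$\Delta=\Delta_0+D,\qquad D=L\Theta Z,\qquad Z=(I+\eta Y)^{-1}K. \tag{19}$$

From (18) and $\Delta_0^*L=K\Delta_0^*$ we get
$$I+FD=K^{-1}(I+\eta Y)^{-1}K,\qquad D(I+FD)^{-1}=L\Theta K.$$
Using $K=(I+\eta Y)Z$, we also get
$$I-\Delta^*\Delta=Z^*\left[(I-\alpha Y)^*(I-\alpha Y)-\Theta^*\Theta\right]Z=Z^*PZ.$$
By (17), for any $\eta'$ the function $c+\eta'b$ equals a constant plus
$$\Phi(\Theta)=\log\det(I+E^*E)-2(1-\eta')\log|\det(I+\eta Y)|-\eta'\log\det P. \tag{20}$$

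**Convexity.** Define a Euclidean norm on the real vector space of matrices $\Theta$ by
$$|\Theta|_\circ^2=\eta^{-1}\|E\|_F^2+\alpha^2\|Y+Y^*\|_F^2+\|M^{1/2}\Theta\|_F^2.$$
Let $\rho>0$ be a small absolute constant, and put $\eta'=\eta\,(1-\rho/(24\sqrt t))$. On the ball $|\Theta|_\circ\le\rho$ we have $\|E\|\le\rho$, $\eta\|\Theta\|\le\rho$ and $\|P-I\|\le2\rho$. In particular, (19) is defined there and $\|\Delta\|<1$.

Take a direction $\dot\Theta$ with $|\dot\Theta|_\circ=1$, and let $\dot E,\dot Y$ be its images under the linear maps defining $E,Y$. Recall that
$$(\log\det S)''=\operatorname{tr}(S^{-1}S'')-\operatorname{tr}[(S^{-1}S')^2].$$
Throughout the ball, the second derivatives of the three terms of (20) are therefore, up to errors $O(\rho\eta)$,
$$2\|\dot E\|_F^2,\qquad 2(1-\eta')\eta^2\operatorname{Re}\operatorname{tr}(\dot Y^2),\qquad \eta\left(\alpha^2\|\dot Y+\dot Y^*\|_F^2+2\|M^{1/2}\dot\Theta\|_F^2\right).$$
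Since $\eta'\ge\eta/2$, the middle expression has modulus at most
$$(2-\eta)\eta^2\|\dot\Theta\|_F^2\le\eta\|M^{1/2}\dot\Theta\|_F^2.$$
The three expressions thus sum to a number in $[\eta,3\eta]$. Fix $\rho$ so small that the second derivative of $\Phi$ lies in $[\eta/2,4\eta]$ throughout the ball.

The derivative of $\Phi$ at zero in the direction $\dot\Theta$ is $(\eta'-\eta)\operatorname{tr}(\dot Y+\dot Y^*)$. Moreover,
$$\|\dot Y+\dot Y^*\|_F\le\alpha\|\dot Y+\dot Y^*\|_F+2\eta\|\dot\Theta\|_F\le3.$$
So this derivative has modulus at most $3\sqrt t\,(\eta-\eta')=\eta\rho/8$. By strong convexity, the minimizer of $\Phi$ on the ball has $|\Theta|_\circ\le\rho/4$, and is therefore stationary. The derivative of (19),
$$\dot\Theta\mapsto L(I+\eta\Theta\Delta_0^*)^{-1}\dot\Theta(I+\eta Y)^{-1}K, \tag{21}$$
is invertible. Hence the minimizer gives an $\eta'$-center. Starting from $\eta=1$, we reach $\eta\le\delta/t$ after $O(\sqrt t\log(t/\delta))$ such convex programs.

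**Inexact solutions.** Apply projected gradient descent in the norm $|\cdot|_\circ$, starting at zero, with step size $1/(4\eta)$. Computing the gradient in this norm requires one real linear system of order $2rt$, and the projection is a rescaling. Each step multiplies the distance to the minimizer by at most $7/8$. After $k$ steps, the gradient of $\Phi$ has norm at most $4(7/8)^k$.

We have $\|F\|\le2\kappa$, so (18) gives $\|K^{-2}\|=\|L^{-2}\|\le1+2\kappa/\eta$. Also $|\Theta|_\circ^2\le(\kappa/\eta+5)\|\Theta\|_F^2$. Write the derivative of $c+\eta'b$ at the computed point $\Delta'$ as $D\mapsto2\operatorname{Re}\operatorname{tr}(\Xi D)$. These bounds and (21) give
$$\|\Xi\|\le(2\kappa/\eta)^{O(1)}(7/8)^k.$$

Replace $G$ by $G-N-N^*$, where $N=[I;0]\,R_G(\Delta')\,\Xi\,[-\Delta',\ I]$. This leaves $R_G(\Delta')$ unchanged and subtracts $2\operatorname{Re}\operatorname{tr}(\Xi D)$ from the derivative. So $\Delta'$ is an *exact* $\eta'$-center for the new matrix, and we continue with that matrix. The change in $G$ has norm at most $6\|G\|\,\|\Xi\|$.

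With $k=O(\log(t\kappa/\delta))=O(\log(\Lambda/\delta))$, the changes over all stages have total norm at most $\delta\lambda_{\min}(G)/t$. Inductively, every intermediate matrix lies between $(1-\delta/t)G$ and $(1+\delta/t)G$. Its condition number is thus at most $3\kappa$, and its objective differs from $c$ by at most $2\delta$ everywhere. The final center is therefore $O(\delta)$-optimal for the original problem.

2) The function $f(Q)=\min_{H\in\mathcal H}\mathcal I(Q,H)$ is concave and nonnegative. Run the ellipsoid method [20], using the separation oracle at points outside $\mathcal Q$. At a point $Q_k\in\mathcal Q$, obtain a $\delta$-optimal channel $H_k$ from part 1), and cut with the gradient of the concave function $\mathcal I(\cdot,H_k)$. Every $Q\in\mathcal Q$ discarded by this cut satisfies
$$f(Q)\le\mathcal I(Q,H_k)\le\mathcal I(Q_k,H_k)\le f(Q_k)+\delta.$$
If the gradient is zero, this holds on all of $\mathcal Q$, and we stop.

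Let $C=C_{\max\min}$, and shrink $\mathcal Q$ towards a maximizer of $f$ by the factor $\delta/(1+C)$. By concavity, $f\ge C-\delta$ on the shrunken set, which contains a ball of radius $(\delta/\Lambda)^{O(1)}$. After $O(t^4\log(\Lambda/\delta))$ iterations the ellipsoid has too little volume to contain this set, so one of its points has been discarded. The iterate with the largest value $\mathcal I(Q_k,H_k)$ therefore satisfies
$$f(Q_k)\ge C-2\delta,\qquad |\mathcal I(Q_k,H_k)-C|\le\delta.\qquad∎$$

## Appendix E: Proof of Lemma 1

If $BFA=0$, all three claims are immediate. Otherwise take a compact singular value decomposition $BFA=USW^*$, where $S\succ0$ is diagonal and $U,W$ have orthonormal columns $u_j,w_j$. Write $H=H_0+A\Delta B$ and $H_1=H_0+A\Delta_1B$ with $\|\Delta\|,\|\Delta_1\|\le1$. The matrices $K=W^*\Delta U$ and $K_1=W^*\Delta_1U$ have norm at most one.

1) The identity $\det(I+XY)=\det(I+YX)$ gives
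$$\det(I+F(H-H_1))=\det T,\qquad T=I+S^{1/2}(K-K_1)S^{1/2}.$$
Also $\operatorname{Re}\operatorname{tr}[F(H_1-H)]=\operatorname{Re}\operatorname{tr}[S(K_1-K)]$. This is largest when $K=-I$, which occurs for $\Delta=-WU^*$. Hence
$$g=\operatorname{tr}\Gamma,\qquad \Gamma=S^{1/2}(I+\operatorname{He}K_1)S^{1/2}\succeq0.$$
Since $I+\operatorname{He}K\succeq0$, we have $\operatorname{He}T\succeq I-\Gamma$. The Ostrowski–Taussky inequality [16] states that $|\det T|\ge\det\operatorname{He}T$ whenever $\operatorname{He}T\succ0$. Therefore
$$|\det T|\ge\det(I-\Gamma)\qquad\text{if }\Gamma\prec I. \tag{22}$$
If $g<1$, then $\Gamma\prec I$ and $\det(I-\Gamma)\ge1-\operatorname{tr}\Gamma$, which proves (8). If $g\ge1$, (8) is trivial.

2) Take $\Delta_1=0$, so that $\Gamma=S$. If $\|S\|<1$, then (22) gives the lower bound $\det(I-S)$, and $\Delta=-WU^*$ attains it. If some $S_{jj}\ge1$, then $\Delta=-w_ju_j^*/S_{jj}$ makes $T$ singular.

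3) If $g=0$, then $\Gamma=0$, so $\operatorname{Re}(w_j^*\Delta_1u_j)=-1$ for every $j$. Since $\|\Delta_1\|\le1$, this forces $W^*\Delta_1=-U^*$. Consequently,
$$F(H-H_1)=B^{-1}US(U^*+W^*\Delta)B=MY,$$
where
$$M=B^{-1}USU^*(B^{-1})^*,\qquad Y=B^*(I+UW^*\Delta)B.$$
Here $M\succeq0$ does not depend on $H$, and $\operatorname{He}Y\succeq0$ because $\|UW^*\Delta\|\le1$. ∎
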